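\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\opp}{\operatorname{i}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Coamenable normal subgroups in higher rank]
{Coamenable normal subgroups in higher rank:\\ a counting proof of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

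\begin{document}

\begin{abstract}
Dey, Oh and Tsouvalas found the form that Roblin's theorem on coamenable
normal subgroups takes for Borel--Anosov groups. We give a short proof of
their theorem, using the open Bruhat cell, a F\o lner set and the
Cauchy--Schwarz inequality. The proof needs no Anosov hypothesis. If
$\Ga$ is any Zariski-dense discrete subgroup of a connected semisimple real
algebraic group and $N\lhd\Ga$ is coamenable, we obtain their symmetrized
inequality for directional critical exponents, equality of the growth
indicators in opposition-fixed directions, and equality of the Riemannian
critical exponents. The last statement answers a question from their
paper.

We also obtain both of their counterexamples by counting letters in one
family of Schottky groups.
\end{abstract}

\maketitle

\section{Introduction}

A normal subgroup $N\lhd\Ga$ is called coamenable when $\Ga/N$ is
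amenable. For non-elementary discrete groups in rank one, Roblin
\cite{Roblin} proved that such a subgroup grows at the same exponential
rate as $\Ga$. Dey, Oh and Tsouvalas \cite{DOT} showed that in higher rank
this can fail direction by direction, and that a symmetrized version holds
for Borel--Anosov groups. The aim of this paper is to give simpler proofs
of these results.

Throughout, $G$ is a connected semisimple real algebraic group with Cartan
decomposition $G=K\exp(\fa^+)K$ and Cartan projection $\mu:G\to\fa^+$. The
Killing form gives an inner product on $\fa$, and $\norm{\mu(g)}$ is the
distance by which $g$ moves the base point of $G/K$. The opposition
involution $\opp$ is the linear isometry of $\fa$ with
$\mu(g^{-1})=\opp\mu(g)$. For a function $\Phi$ on $\fa$, put
\[
  \bar\Phi:=\tfrac12(\Phi+\Phi\circ\opp).
\]
For a discrete subgroup $H<G$, put
\[
  \delta_{H,\Phi}:=\limsup_{T\to\infty}\frac1T
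  \log\#\{h\in H:\Phi(\mu(h))<T\}.
\]
The Riemannian critical exponent is $\delta_H:=\delta_{H,\norm{\cdot}}$.
It is finite because balls in $G/K$ have at most exponential volume growth.

The limit cone $\cL_H$ consists of all limits of sequences $t_j\mu(h_j)$
with $h_j\in H$ and $t_j\to0^+$. Quint's growth indicator \cite{Quint} is
given by $\psi_H(0)=0$ and
\[
  \psi_H(v):=\norm v\inf_{\cC\ni v}\tau_{H,\cC}
  \qquad(v\in\fa^+-\{0\}).
\]
Here $\cC$ runs over open cones in $\fa^+$, and
$\tau_{H,\cC}\in[-\infty,\infty)$ is the abscissa of convergence of
$\sum_{h\in H,\,\mu(h)\in\cC}e^{-t\norm{\mu(h)}}$.

\subsection*{Rigidity}
The main theorem is the following.

\begin{theorem}\label{main}
Let $\Ga<G$ be discrete and Zariski dense, and let $N\lhd\Ga$ be
coamenable. Every linear form $\varphi\in\fa^*$ that is positive on
$\cL_\Ga-\{0\}$ satisfies
\[
  \delta_{\Ga,\bar\varphi}\le\delta_{N,\varphi}\le\delta_{\Ga,\varphi}.
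\]
The three exponents therefore coincide when $\varphi\circ\opp=\varphi$.
\end{theorem}

The estimate behind it also gives two companion statements.

\begin{theorem}\label{indicator}
For $\Ga$ and $N$ as in Theorem \ref{main}, we have
$\psi_N(v)=\psi_\Ga(v)$ at every $v\in\fa^+$ fixed by $\opp$.
\end{theorem}

\begin{theorem}\label{riem}
For $\Ga$ and $N$ as in Theorem \ref{main}, we have $\delta_N=\delta_\Ga$.
\end{theorem}

When $\Ga$ is Borel--Anosov, these are Theorems 1.3, 1.4 and 1.5 of
\cite{DOT}. The introduction of that paper leaves open whether Theorem
\ref{riem} is true for all Zariski-dense discrete subgroups.

\subsection*{Sharpness}
The symmetry assumptions cannot be dropped, even when $\Ga/N\simeq\Z$.
Recall that a finitely generated group $\Ga<\SL_n(\R)$ is Borel--Anosov if
every simple root $\alpha_i$ satisfies
$\alpha_i(\mu(\ga))\ge C^{-1}|\ga|-C$ on $\Ga$ for some $C>1$, where
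$|\ga|$ is word length. Let $F_2=\langle a,b\rangle$ be free, and let
$\cN_a$ and $\cN_b$ be the normal closures of $a$ and $b$.

\begin{theorem}\label{examples}
For each $n\ge3$ there is a nonempty open set
$\Omega\subset\operatorname{Hom}(F_2,\SL_n(\R))$ whose elements $\rho$ have
the following properties.
\begin{enumerate}
\item The representation $\rho$ is faithful, and $\Ga=\rho(F_2)$ is
Borel--Anosov and Zariski dense. The normal subgroups $\rho(\cN_a)$ and
$\rho(\cN_b)$ are Zariski dense, with quotient $\Z$.
\item $\cL_{\rho(\cN_a)}\subsetneq\cL_\Ga$.
\item If $n=3$ and $N=\rho(\cN_b)$, then $\cL_N=\cL_\Ga$, and
$\psi_N(v)<\psi_\Ga(v)$ for some $v\in\inte\cL_N$.
\end{enumerate}
\end{theorem}

This contains Theorem 1.1 of \cite{DOT}, which treats odd $n$, and Theorem
1.2 of that paper.

\subsection*{Earlier proofs}
Roblin's argument combines a shadow principle for conformal densities with
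an invariant mean on $\Ga/N$. It was extended to reversible potentials in
\cite[Theorem 11.14]{PPS}. Glorieux and Tapie \cite{GT} carried it to
higher rank and stated an equality for all positive linear forms, which the
examples of \cite{DOT} disprove.

The proof of Theorem \ref{main} in \cite{DOT} also follows Roblin's plan.
It uses coarse additivity of $\mu$ along word geodesics, a coarse triangle
inequality, a shadow lemma on the Gromov compactification, and a character
built from the mean. Strict concavity of $\psi_\Ga$ is then used to reach
the growth indicator. Gongopadhyay and Mondal \cite[Appendix A]{GM} have
since treated symmetric forms for Borel--Anosov subgroups of $\SL_d(\R)$,
by means of conformal densities.

We use none of these tools. Apart from the structure theory recalled in
Section \ref{sec:product}, the proofs of Theorems \ref{main}--\ref{riem}
quote only F\o lner's criterion and the Tits alternative.

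\subsection*{Ideas of the proofs}
Let $\Ga_v$ be the set of elements of $\Ga$ whose Cartan projection is
within distance $1$ of $v$. Given $g\in\Ga_v$ and $h\in\Ga$, we insert a
bounded element $f\in N$ so that $\mu(gfh)=v+\mu(h)+O(1)$. The product
$gfh$ determines $(g,h)$ up to boundedly many choices, and $f$ is invisible
in $\Ga/N$. If $W(q)$ is the sum of $e^{-\Phi\circ\mu}$ over a coset $q$,
for a sublinear function $\Phi$, it follows at once that
\[
  \sum_{g\in\Ga_v}W(g^{-1}q)\le Ce^{\Phi(v)}W(q).
\]
Applying Cauchy--Schwarz on a F\o lner set to the inequalities for $v$ and
$\opp v$ eliminates $W$ and gives $\#\Ga_v\le C'e^{\bar\Phi(v)}$. Theorems
\ref{main}--\ref{riem} correspond to three choices of $\Phi$.

Several of these ideas have earlier sources. The product $gfh$ is Quint's
generic product \cite[\S2.3]{Quint}, which builds on \cite{AMS,Benoist}. We
need the inserted element to lie in $N$, and we give a direct proof.
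Insertions that preserve a coset are used for confined subgroups in
\cite{CGYZ,DY}. The function $W$ comes from \cite{Roblin,DOT}, and the
inequality above is a version, for one set $\Ga_v$, of the convolution
estimate in \cite[\S4]{DOT}. The last step is the Schur test combined with
the easy half of Kesten's criterion \cite{Kesten}. Kesten's criterion was
used to prove Roblin's theorem for hyperbolic groups in
\cite[Appendix B]{CDS}.

For Theorem \ref{examples}, we use Benoist's estimate \cite{Benoist} that in
a Schottky group $\mu$ is nearly a sum of contributions from the letters. In
each kernel, one generator occurs as often as its inverse. The resulting
loss of growth is familiar for nonsymmetric $\Z$-extensions of shifts
\cite{DS}. As in \cite{DH,DOT}, one extreme generator controls the limit
cone.

\subsection*{Organization}
Section \ref{sec:product} constructs the product, and Section
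\ref{sec:count} proves the counting inequality and Theorem \ref{main}.
Theorems \ref{indicator} and \ref{riem} are proved in Section
\ref{sec:rigid}. Section \ref{sec:examples} contains the examples and does
not depend on the rigidity theorems.

\section{Almost additive products through a normal subgroup}
\label{sec:product}

The estimate in this section replaces the shadow lemma. We first recall the
structure theory it needs.

\subsection*{The open Bruhat cell}
Let $A=\exp\fa$ and $A^+=\exp\fa^+$. Let $U^+$ and $U^-$ be the unipotent
subgroups associated with the positive and negative roots, and let
$P=Z_G(A)U^+$. A subset of $G$ is called bounded if it is relatively
compact. We use three standard facts.
\begin{itemize}
\item[(F1)] If $c,c'$ stay bounded, then $\mu(cgc')-\mu(g)$ stays bounded,
uniformly in $g\in G$ \cite[Lemme 4.6]{Benoist}.
\item[(F2)] The set $U^-P$ is Zariski open in $G$, and multiplication
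$U^-\times P\to U^-P$ is a homeomorphism \cite[\S\S14, 21]{Borel}.
\item[(F3)] If $n\in U^-$ and $p\in P$ stay bounded, then $ana^{-1}$ and
$a^{-1}pa$ stay bounded, uniformly in $a\in A^+$.
\end{itemize}
Fact (F3) holds because $\Ad(a)$ does not expand the negative root spaces
and $\Ad(a^{-1})$ does not expand the positive ones.

\begin{lemma}\label{dense}
If $\Ga<G$ is Zariski dense and $N\lhd\Ga$ is coamenable, then $N$ is
Zariski dense.
\end{lemma}

\begin{proof}
The Zariski closure $H$ of $N$ is normalized by $\Ga$, so it is normal in
$G$. The image of $\Ga$ in $G/H$ is Zariski dense, and it is amenable as a
quotient of $\Ga/N$. By the Tits alternative \cite[Theorem 1]{Tits}, a
linear group in characteristic zero with no nonabelian free subgroup is
virtually solvable. Thus the connected semisimple group $G/H$ is solvable,
hence trivial.
\end{proof}

\subsection*{The product map}
For a discrete subgroup $\Ga<G$ and $v\in\fa^+$, define the finite set
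\[
  \Ga_v:=\{g\in\Ga:\norm{\mu(g)-v}\le1\}.
\]

\begin{proposition}\label{product}
Let $N<\Ga<G$, with $\Ga$ discrete and $N$ Zariski dense. There is a
constant $C$ such that, for each $v\in\fa^+$, some map
$\pi_v:\Ga_v\times\Ga\to\Ga$ has the following properties:
\begin{enumerate}
\item $\pi_v(g,h)\in gNh$;
\item $\norm{\mu(\pi_v(g,h))-v-\mu(h)}\le C$;
\item each fiber of $\pi_v$ has at most $C$ elements.
\end{enumerate}
\end{proposition}

\begin{proof}
All bounds in this proof are independent of $v$, $g$ and $h$. Let
\[
  L=\{e^uk:u\in\fa,\ \norm u\le1,\ k\in K\}.
\]
For $(l,k)\in L\times K$, Zariski density and (F2) give $f\in N$ with
$lfk\in U^-P$. The same $f$ works on a compact neighborhood of $(l,k)$. By
compactness, there is a finite set $F\subset N$ such that every
$(l,k)\in L\times K$ admits $f\in F$ with $lfk=np$, where $n\in U^-$ and
$p\in P$ are bounded.

Given $(g,h)\in\Ga_v\times\Ga$, put $a=e^v$ and $b=e^{\mu(h)}$, and write
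\[
  g=k_1al_1,\qquad h=k_2bl_2\qquad(k_1,k_2\in K,\ l_1,l_2\in L).
\]
Choose $f\in F$ with $l_1fk_2=np$ as above, and set $\pi_v(g,h):=gfh$. Then
(1) holds, and
\begin{equation}\label{factor}
  gfh=z\,ab\,y,\qquad\text{where}\quad
  z=k_1(ana^{-1}),\quad y=(b^{-1}pb)l_2.
\end{equation}
By (F3), $z$ and $y$ are bounded, so (2) follows from (F1). Note also that
\begin{equation}\label{near}
  g^{-1}za=l_1^{-1}n\quad\text{is bounded.}
\end{equation}

To prove (3), fix a compact neighborhood $B\subset U^-P$ of the identity.
Cover the bounded set of possible values of $z$ by finitely many sets $Z_j$
with $Z_j^{-1}Z_j\subset B$. Suppose that $\pi_v(g,h)=\pi_v(g',h')$ and
that the corresponding $z,z'$ lie in the same $Z_j$. Then
$z^{-1}z'=n_0p_0$, with $n_0\in U^-$ and $p_0\in P$ bounded. By (2),
$\mu(h)-\mu(h')$ is bounded, and hence so is $b'^{-1}b$. By \eqref{factor},
\[
  (ab)^{-1}n_0p_0(ab)=yy'^{-1}b'^{-1}b
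\]
is bounded. Since $(ab)^{-1}p_0(ab)$ is bounded by (F3), so is the element
$n_1:=(ab)^{-1}n_0(ab)$ of $U^-$. Applying (F3) again, we see that
\[
  (za)^{-1}(z'a)=(bn_1b^{-1})(a^{-1}p_0a)
\]
is bounded. By \eqref{near}, $g^{-1}g'$ is therefore bounded.

As $\Ga$ is discrete, this leaves boundedly many possibilities for $g'$ for
each $j$ and each value of the product. Finally, $h'$ is determined by the
product, by $g'$, and by an element of $F$.
\end{proof}

\section{Coamenability and a symmetrized counting inequality}
\label{sec:count}

In this section and the next, $\Ga<G$ is discrete and Zariski dense, and
$N\lhd\Ga$ is coamenable. A function $\Phi:\fa\to\R$ is \emph{sublinear} if
it is convex and positively homogeneous. Such a function is subadditive and
Lipschitz, and it may take negative values.

\begin{theorem}\label{count}
Let $\Phi$ be sublinear, with $\sum_{h\in N}e^{-\Phi(\mu(h))}<\infty$. Then
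there is a constant $C'$ such that
\begin{equation}\label{shell}
  \#\Ga_v\le C'e^{\bar\Phi(v)}\qquad(v\in\fa^+).
\end{equation}
Consequently, for every $\e>0$,
\begin{equation}\label{series}
  \sum_{\ga\in\Ga}e^{-\bar\Phi(\mu(\ga))-\e\norm{\mu(\ga)}}<\infty.
\end{equation}
\end{theorem}

\begin{proof}
For a coset $q\in\Ga/N$, put
\[
  W(q):=\sum_{h\in q}e^{-\Phi(\mu(h))}.
\]
This is positive, and it is finite by (F1). By Lemma \ref{dense}, we may
apply Proposition \ref{product}. If $g\in\Ga_v$ and $h\in g^{-1}q$, then
$x=\pi_v(g,h)$ lies in $gNh=q$, and
\[
  \Phi(\mu(x))\le\Phi(v)+\Phi(\mu(h))+O(1).
\]
Each $x\in q$ comes from at most $C$ pairs $(g,h)$. Summing over these
pairs gives a constant $C_1$, independent of $v$ and $q$, for which the
first of the following inequalities holds:
\begin{equation}\label{super}
  \sum_{g\in\Ga_v}\frac{W(g^{-1}q)}{W(q)}\le C_1e^{\Phi(v)},
  \qquad
  \sum_{g\in\Ga_v}\frac{W(gq)}{W(q)}\le C_1e^{\Phi(\opp v)}.
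\end{equation}
The second is the first applied to $\opp v$, because
$\Ga_v^{-1}=\Ga_{\opp v}$.

Since $\Ga_v$ is finite and $\Ga/N$ is amenable, F\o lner's criterion
\cite{Folner} gives a finite nonempty set $E\subset\Ga/N$ such that each
$g\in\Ga_v$ sends at least half of $E$ into $E$. Let
\[
  I=\{(g,q)\in\Ga_v\times E:gq\in E\},
\]
so that $\#I\ge\frac12\,\#\Ga_v\,\#E$. By Cauchy--Schwarz and
\eqref{super},
\[
  (\#I)^2
  \le\sum_{(g,q)\in I}\frac{W(gq)}{W(q)}
     \sum_{(g,q)\in I}\frac{W(q)}{W(gq)}
  \le\bigl(C_1e^{\Phi(\opp v)}\#E\bigr)\bigl(C_1e^{\Phi(v)}\#E\bigr).
\]
For the second sum we used $gq\in E$ as the summation variable. This proves
\eqref{shell} with $C'=2C_1$.

Let $\Lambda$ be a maximal $1$-separated subset of $\fa^+$. The sets
$\Ga_v$ with $v\in\Lambda$ cover $\Ga$. By \eqref{shell}, the series
\eqref{series} is at most a constant times
$\sum_{v\in\Lambda}e^{-\e\norm v}$, which is finite.
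\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound holds because $N\subset\Ga$. The cone $\cL_\Ga$ is
$\opp$-invariant, so $\varphi$ and $\bar\varphi$ are both positive on
$\cL_\Ga-\{0\}$. By the definition of $\cL_\Ga$, there is $c>0$ such that
$\varphi(\mu(\ga))$ and $\bar\varphi(\mu(\ga))$ are at least
$c\norm{\mu(\ga)}$ for all but finitely many $\ga\in\Ga$. In particular,
the exponents are finite.

For $s>\delta_{N,\varphi}$, the function $\Phi=s\varphi$ satisfies the
hypothesis of Theorem \ref{count}. By \eqref{series},
\[
  \sum_{\ga\in\Ga}e^{-(s+\e/c)\bar\varphi(\mu(\ga))}<\infty
  \qquad(\e>0).
\]
Hence $\delta_{\Ga,\bar\varphi}\le s+\e/c$. Let $\e\to0$ and
$s\to\delta_{N,\varphi}$.
\end{proof}

\section{Rigidity of growth indicators and Riemannian exponents}
\label{sec:rigid}

The other two rigidity theorems follow by choosing $\Phi$ nonlinear.

\begin{proof}[Proof of Theorem \ref{riem}]
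For $s>\delta_N$, apply Theorem \ref{count} to
$\Phi=s\norm{\cdot}=\bar\Phi$. Then \eqref{series} gives
$\delta_\Ga\le s+\e$ for all $\e>0$. Thus $\delta_\Ga\le\delta_N$, and the
reverse inequality is clear.
\end{proof}

The next lemma is a standard restatement of the definition of $\psi_H$;
compare \cite{Quint}.

\begin{lemma}\label{elem}
Let $H<G$ be discrete, and let $\Phi:\fa\to\R$ be continuous and positively
homogeneous.
\begin{enumerate}
\item If $\sum_{h\in H}e^{-\Phi(\mu(h))}<\infty$, then $\psi_H\le\Phi$ on
$\fa^+$.
\item If $\cD\subset\fa^+$ is a closed cone and $\psi_H<\Phi$ on
$\cD-\{0\}$, then
$\sum_{h\in H,\,\mu(h)\in\cD}e^{-\Phi(\mu(h))}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $v$ be a unit vector and $t>\Phi(v)$. Then
$\Phi\le t\norm{\cdot}$ on some open cone $\cC\ni v$, so
$\tau_{H,\cC}\le t$. For (2), each unit vector $v\in\cD$ admits a number
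$t$ and an open cone $\cC\ni v$ with $\tau_{H,\cC}<t$ and
$\Phi\ge t\norm{\cdot}$ on $\cC$. Finitely many of these cones cover
$\cD-\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indicator}]
Clearly $\psi_N\le\psi_\Ga$. By homogeneity, we may assume $\norm v=1$.
Take any real number $t>\psi_N(v)$ and an open cone $\cC\ni v$ with
$\tau_{N,\cC}<t$. For $R\ge|t|$, the function
\[
  \Phi(u):=t\norm u+R\bigl(\norm u-\langle u,v\rangle\bigr)
\]
is sublinear. It satisfies $\Phi(v)=t$, and $\bar\Phi=\Phi$ since
$\opp v=v$.

We have $\Phi\ge t\norm{\cdot}$ everywhere. For large $R$, compactness of
the unit sphere also gives $\Phi\ge(\delta_N+1)\norm{\cdot}$ on
$\fa^+-\cC$. Thus $\sum_{h\in N}e^{-\Phi(\mu(h))}<\infty$. Theorem
\ref{count} and Lemma \ref{elem}(1) give $\psi_\Ga(v)\le t+\e$ for all
$\e>0$. Letting $t$ decrease to $\psi_N(v)$, which may be $-\infty$,
finishes the proof.
\end{proof}

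\section{Sharpness: one Schottky family and two kernels}
\label{sec:examples}

We now prove Theorem \ref{examples}. Let $G=\SL_n(\R)$ with $n\ge3$. For
$u=\operatorname{diag}(t_1,\dots,t_n)\in\fa$, put
$\alpha_i(u)=t_i-t_{i+1}$ and $\omega_i(u)=t_1+\dots+t_i$. We use the
coordinates
\[
  u=[\alpha_1(u),\dots,\alpha_{n-1}(u)]
\]
and the norm $|u|_\infty=\max_i|\alpha_i(u)|$. The involution $\opp$
reverses the order of these coordinates.

\subsection*{The Schottky estimate}
We include a proof of the form of Benoist's estimate \cite{Benoist} that we
need.

\begin{lemma}\label{schottky}
Let $\mathcal K\subset G$ be a compact set of matrices whose leading
principal minors are nonzero. There is $D>0$ such that
\[
  \Bigl|\mu(e^{u_1}c_1\cdots e^{u_k}c_k)-\sum_{j=1}^ku_j\Bigr|_\infty
  \le Dk
\]
whenever $c_j\in\mathcal K$ and $\alpha_i(u_j)\ge D$ for all $i,j$.
\end{lemma}

\begin{proof}
Fix $i$. Write vectors of $\wedge^i\R^n$ as $y=y_0\xi+y'$, where
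$\xi=e_1\wedge\dots\wedge e_i$ and $y'\perp\xi$. Choose $0<r\le1\le M$ such
that $\norm{\wedge^ic}\le M$ and $|((\wedge^ic)\xi)_0|\ge2r$ for
$c\in\mathcal K$. Put
\[
  T_j=e^{-\omega_i(u_j)}\wedge^i(e^{u_j}c_j).
\]
The diagonal operator $e^{-\omega_i(u_j)}\wedge^ie^{u_j}$ fixes $\xi$ and
has norm at most $e^{-D}$ on $\xi^\perp$. So, for $y$ in the cone
$\norm{y'}\le(r/M)|y_0|$,
\[
  |(T_jy)_0|\ge r|y_0|,\qquad\norm{(T_jy)'}\le2Me^{-D}|y_0|.
\]
If $2M^2e^{-D}\le r^2$, every $T_j$ preserves this cone, and hence
$r^k\le\norm{T_1\cdots T_k}\le M^k$. Since
$\log\norm{\wedge^ig}=\omega_i(\mu(g))$ and the $\omega_i$ form a basis of
$\fa^*$, the lemma follows for large $D$.
\end{proof}

\subsection*{The open family}
Choose a nonempty open set $\mathcal U\subset G\times G$ with compact
closure, such that all minors of $x_a^{-1}x_b$ are nonzero for
$(x_a,x_b)\in\overline{\mathcal U}$. The minors of $x_b^{-1}x_a$ are then
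nonzero too, being the complementary minors up to sign. Put
\[
  v_a=[1,\dots,1,9],\qquad v_b=[1,\dots,1,13].
\]
For $m\ge2$, let $\Omega_m$ be the set of representations of $F_2$ of the
form
\[
  \rho(s)=x_se^{u_s}x_s^{-1}\quad(s=a,b),\qquad
  (x_a,x_b)\in\mathcal U,\quad|u_s-mv_s|_\infty<1.
\]
It is nonempty. It is open because simple real eigenvalues and their
eigenlines vary continuously.

Let $w_0\in G$ be antidiagonal with entries $\pm1$. For $s=a,b$, set
\[
  x_{s^{-1}}=x_sw_0,\qquad u_{s^{-1}}=\opp u_s,\qquad v_{s^{-1}}=\opp v_s.
\]
Then $\rho(s)=x_se^{u_s}x_s^{-1}$ for all four letters
$s\in\{a^{\pm1},b^{\pm1}\}$. For $t\ne s^{\pm1}$, the matrices
$x_s^{-1}x_t$ lie in a fixed compact set of matrices with nonzero minors.
Let $\mathcal K$ be this set together with the identity.

Write a nontrivial reduced word as $w=s_1^{p_1}\cdots s_k^{p_k}$, with
$p_j\ge1$ and $s_{j+1}\ne s_j^{\pm1}$. Let $|w|_s$ be the number of
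occurrences of the letter $s$. We have
\[
  \rho(w)=x_{s_1}
  \bigl(e^{p_1u_{s_1}}c_1\cdots e^{p_ku_{s_k}}c_k\bigr)x_{s_k}^{-1},
\]
where $c_j=x_{s_j}^{-1}x_{s_{j+1}}$ for $j<k$ and $c_k$ is the identity. By
Lemma \ref{schottky} and (F1), there is $D\ge1$ such that, for all
$m\ge D+1$ and $\rho\in\Omega_m$,
\begin{equation}\label{syllables}
  \Bigl|\mu(\rho(w))-\sum_s|w|_su_s\Bigr|_\infty\le Dk.
\end{equation}
From now on, fix $m=100(2D+1)$. Since $k\le|w|$, we get
\begin{equation}\label{letters}
  \Bigl|\frac1m\mu(\rho(w))-\sum_s|w|_sv_s\Bigr|_\infty\le\frac{|w|}{100}.
\end{equation}

Let $\Omega$ consist of those $\rho\in\Omega_m$ for which $\Ad\rho(F_2)$
spans $\operatorname{End}(\mathfrak{sl}_n(\R))$. The spanning condition is
Zariski open in $G\times G$. It is also nonempty: by Kuranishi
\cite{Kuranishi}, $G$ has a dense subgroup with two generators, and
Burnside's theorem applies because $\Ad$ is absolutely irreducible. The
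condition therefore holds on an open dense subset of $G\times G$, so
$\Omega$ is open and nonempty. Fix $\rho\in\Omega$ and put $\Ga=\rho(F_2)$.

\begin{proof}[Proof of Theorem \ref{examples}(1)]
By \eqref{letters}, $\alpha_i(\mu(\rho(w)))\ge0.99\,m|w|$ for all $i$ and
$w$. Thus $\rho$ is faithful, $\Ga$ is discrete and Borel--Anosov, and both
quotients are infinite cyclic. For any infinite normal subgroup of $\Ga$,
the Lie algebra of its Zariski closure is nonzero and $\Ad\Ga$-invariant.
By the choice of $\Omega$, it is all of $\mathfrak{sl}_n(\R)$.
\end{proof}

\subsection*{A smaller limit cone}
Let $\theta=\alpha_{n-1}-12\alpha_1$. Its values at
$v_a,v_{a^{-1}},v_b,v_{b^{-1}}$ are $-3,-107,1,-155$, respectively. In
particular, $\theta(u_b)\ge m-13>0$.

\begin{proof}[Proof of Theorem \ref{examples}(2)]
A word $w\in\cN_a$ has $|w|_b=|w|_{b^{-1}}$, so \eqref{letters} gives
\[
  \theta(\mu(\rho(w)))\le m(-3+0.13)|w|\le0.
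\]
Thus $\theta\le0$ on $\cL_{\rho(\cN_a)}$. But
$u_b=\lim_p\mu(\rho(b^p))/p$ lies in $\cL_\Ga$, and $\theta(u_b)>0$.
\end{proof}

\subsection*{Equal limit cones with unequal growth}
Let $n=3$ and $N=\rho(\cN_b)$. Let $\cC$ be the convex cone spanned by
$u_b$ and $u_{b^{-1}}$, and let
\[
  \cD=\{u\in\fa^+:\alpha_2(u)\le12\alpha_1(u),\
  \alpha_1(u)\le12\alpha_2(u)\}.
\]
Since $\theta(u_b)>0$, we have $\cD-\{0\}\subset\inte\cC$.

\begin{proof}[Proof of Theorem \ref{examples}(3)]
We first show that $\cL_N=\cL_\Ga=\cC$. Put $\ell=|w|_a+|w|_{a^{-1}}$.
Powers of $a$ and $b$ alternate in $w$, so $k\le2\ell+1$. The error in
\eqref{syllables} can therefore be written as $\ell\eta+\eta'$, with
$|\eta|_\infty\le2D$ and $|\eta'|_\infty\le D$. This gives
\[
  \mu(\rho(w))-\eta'
  =\sum_{s=a^{\pm1}}|w|_s(u_s+\eta)+\sum_{s=b^{\pm1}}|w|_su_s.
\]
The vectors $(u_{a^{\pm1}}+\eta)/m$ are within $1/100$ of $[1,9]$ and
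$[9,1]$, so they lie in $\cD$. The right side thus lies in $\cC$, which
proves $\cL_\Ga\subset\cC$. Conversely, for $p,q\ge1$, the element
$\rho(b^pab^{-q}a^{-1})\in N$ has Cartan projection
$pu_b+qu_{b^{-1}}+O(1)$, by \eqref{syllables}. Hence $\cC\subset\cL_N$.

Now put $\varphi=\alpha_1/m$. A word $w\in\cN_b$ has
$|w|_a=|w|_{a^{-1}}$, and the average of $\alpha_1(v_a)$ and
$\alpha_1(v_{a^{-1}})$ is $5$. So \eqref{letters} gives
\[
  \varphi(\mu(\rho(w)))\ge0.99\,|w|_b+4.99\,(|w|-|w|_b).
\]
Bounding the sum over $\cN_b$ by the sum over all strings of letters, we
obtain
\[
  \sum_{h\in N}e^{-\varphi(\mu(h))/2}
  \le\sum_{l\ge0}\bigl(e^{-0.495}+3e^{-2.495}\bigr)^l<\infty,
\]
since the ratio is less than $0.9$. By Lemma \ref{elem}(1),
$\psi_N\le\frac12\varphi$.

On the other hand, at least $2^{l-1}$ words of length $l\ge1$ in the two
letters $a,b$ satisfy $|w|_a\ge l/2$. For each of them, \eqref{letters}
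puts $\mu(\rho(w))/(ml)$ within $1/100$ of a vector $[1,y]$ with
$9\le y\le11$. Hence $\mu(\rho(w))\in\cD$ and
$\varphi(\mu(\rho(w)))\le1.01\,l$. As $\frac35\cdot1.01<\log2$,
\[
  \sum_{\ga\in\Ga,\ \mu(\ga)\in\cD}e^{-\frac35\varphi(\mu(\ga))}=\infty.
\]
Lemma \ref{elem}(2) now gives $v\in\cD-\{0\}\subset\inte\cL_N$ with
\[
  \psi_\Ga(v)\ge\tfrac35\varphi(v)>\tfrac12\varphi(v)\ge\psi_N(v).
  \qedhere
\]
\end{proof}

\end{document}
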